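\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A concave-convex problem beyond the extremal value]{A short proof of multiplicity beyond the Nehari extremal value for a concave-convex problem with sign changing weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silva and Macedo proved that a concave-convex $p$-Laplacian problem with an indefinite weight has a positive solution in each of the two nondegenerate parts of its Nehari set, for all parameters up to and slightly beyond the extremal value $\lambda^*$. They also found the profile of the small solution as $\lambda\downarrow0$. We give a short proof of their theorem. Both solutions minimize one weakly continuous functional under inequality constraints, and a single stability argument gives both the continuation past $\lambda^*$ and the limit at $0$.
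\end{abstract}

\maketitle

\section{Introduction}

This note is about the Dirichlet problem
\begin{equation}\label{P}\tag{$P_\lambda$}
-\Delta_p u=\lambda|u|^{q-2}u+f|u|^{\gamma-2}u\quad\text{in }\Omega,\qquad u\in X:=W_0^{1,p}(\Omega).
\end{equation}
Here $\Omega\subset\mathbb R^N$ is a bounded $C^1$ domain, $\lambda>0$, $f\in L^\infty(\Omega)$, and $1<q<p<\gamma<p^*$, with $p^*$ the Sobolev exponent. Put
$$
A(u)=\|u\|^p=\int|\nabla u|^p,\qquad B(u)=\int|u|^q,\qquad F(u)=\int f|u|^\gamma .
$$
Solutions are the critical points of $\Phi_\lambda=\frac1pA-\frac\lambda qB-\frac1\gamma F$. As usual, $D_{uu}\Phi_\lambda(u)(u,u)$ is the second derivative of $t\mapsto\Phi_\lambda(tu)$ at $t=1$. Its sign splits the Nehari set $\{u\ne0:\Phi_\lambda'(u)u=0\}$ into three parts $\mathcal N_\lambda^+$, $\mathcal N_\lambda^0$, $\mathcal N_\lambda^-$. The extremal value of the problem is
$$
\lambda^*=\frac{\gamma-p}{\gamma-q}\left(\frac{p-q}{\gamma-q}\right)^{\frac{p-q}{\gamma-p}}
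\inf_{F(u)>0}\frac{A(u)^{\frac{\gamma-q}{\gamma-p}}}{B(u)F(u)^{\frac{p-q}{\gamma-p}}}.
$$
The equation $-\Delta_pz=z^{q-1}$ has exactly one positive solution in $X$ (D\'iaz--Sa\'a \cite{DS}), which we call $z$. We prove the following theorem of Silva and Macedo \cite{SM}.

\begin{thm}\label{THM}
Suppose that $f^+\not\equiv0$. Then there is $\varepsilon>0$ such that \eqref{P} has two positive solutions $w_\lambda$ and $u_\lambda$ whenever $0<\lambda<\lambda^*+\varepsilon$, and
\begin{description}
\item[(i)] $D_{uu}\Phi_\lambda(w_\lambda)(w_\lambda,w_\lambda)<0<D_{uu}\Phi_\lambda(u_\lambda)(u_\lambda,u_\lambda)$;
\item[(ii)] $\lambda^{-1/(p-q)}u_\lambda\to z$ in $X$ as $\lambda\downarrow0$.
\end{description}
\end{thm}

Multiplicity for \eqref{P} goes back to Ambrosetti--Brezis--Cerami \cite{ABC}, who took $p=2$ and $f\equiv1$. General $p$ was treated by Garc\'ia Azorero--Peral--Manfredi \cite{GPM}, and indefinite weights by de Figueiredo--Gossez--Ubilla \cite{FGU}. These works combine sub- and supersolutions with variational arguments.

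A second approach is to minimize on $\mathcal N_\lambda^+$ and $\mathcal N_\lambda^-$, as Tarantello \cite{Ta} did for an inhomogeneous equation. In this way Il'yasov \cite{I1,I2} introduced $\lambda^*$ and obtained two solutions for $\lambda<\lambda^*$, and Brown--Wu \cite{BW} handled sign changing weights for small $\lambda$. For $\lambda\ge\lambda^*$ the set $\mathcal N_\lambda^0$ is not empty, and a minimizer might fall on it. Silva and Macedo reach $\lambda^*$ by approximation from below. They pass it by projecting onto the Nehari set a part of $\mathcal N_{\lambda^*}^\pm$ that stays away from $\mathcal N^0_{\lambda^*}$, with uniform estimates for the projections. Local minimization beyond an extremal value is also carried out in \cite{IS,QS}, for functionals with two homogeneities. More recently, Bobkov--Tanaka \cite{BT} described the solutions for $f\equiv1$ through a family of Rayleigh quotients, and Pereira et al.\ \cite{PQSS} identified nonnegative Nehari levels with mountain pass levels.

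Our proof uses no projection onto the Nehari set. We relax the Nehari equation to an inequality and replace the energy by a weakly continuous functional that is a multiple of it on the Nehari set. Minimizers then exist for every $\lambda>0$, and it only remains to show that they are not degenerate. At $\lambda^*$ this follows from an explicit variation, and near $\lambda^*$ from weak compactness. After a rescaling, the same compactness argument gives (ii).

The relaxation is a familiar device for ground states of dispersive equations; see for instance \cite{IMN}. Two observations come from \cite{SM}: degenerate points at $\lambda^*$ solve an auxiliary equation, and the boundedness of $f$ prevents them from solving \eqref{P} as well. They are proved here, in the form we need, as Propositions \ref{singular} and \ref{descent}.

Section 2 sets up the minimization. Section 3 excludes degenerate minimizers for $\lambda\le\lambda^*$, and Section 4 does so slightly beyond $\lambda^*$. Section 5 treats the limit $\lambda\downarrow0$, and Section 6 concludes. We assume $f^+\not\equiv0$ throughout, and $c,C$ are positive constants independent of the index $n$.

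\section{Technical Results}

Let $\kappa=\frac{\gamma-p}{p-q}$. The substitution $u=\lambda^{1/(p-q)}v$, $\mu=\lambda^\kappa$ gives
\begin{equation}\label{scale}
\Phi_\lambda(u)=\lambda^{\frac p{p-q}}E_\mu(v),\qquad\text{where}\quad E_\mu=\frac1pA-\frac1qB-\frac\mu\gamma F .
\end{equation}
The value $\mu=0$ now makes sense and corresponds to the equation for $z$. The extremal value becomes
\begin{equation}\label{mustar}
\mu^*:=(\lambda^*)^\kappa=\inf_{F(v)>0}R(v),\qquad
R=\frac{\kappa^\kappa}{(1+\kappa)^{1+\kappa}}\,\frac{A^{1+\kappa}}{B^\kappa F}.
\end{equation}
Approximating the indicator of $\{f>0\}$ in $L^\gamma$ by test functions shows that $F$ takes positive values, so $\mu^*<\infty$. Since $q\kappa+\gamma=p(1+\kappa)$, the Sobolev inequality gives $\mu^*>0$.

We work with three $C^1$ functionals on $X$:
\begin{gather*}
G_\mu=A-B-\mu F,\qquad H_\mu=(p-q)B-(\gamma-p)\mu F,\\
\Psi_\mu=pE_\mu-G_\mu=-\frac{p-q}{q}B+\frac{\gamma-p}{\gamma}\mu F .
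\end{gather*}
By homogeneity,
\begin{equation}\label{id}
\begin{aligned}
E_\mu'(v)v&=G_\mu(v), &\quad D_{vv}E_\mu(v)(v,v)&=(p-1)G_\mu(v)+H_\mu(v),\\
\Psi_\mu'(v)v&=-H_\mu(v), & G_\mu'(v)v&=pG_\mu(v)+H_\mu(v).
\end{aligned}
\end{equation}
Define
$$
K_\mu^\pm=\{v\in X\setminus\{0\}:\ G_\mu(v)\le0,\ \pm H_\mu(v)\ge0\},\qquad m_\mu^\pm=\inf_{K_\mu^\pm}\Psi_\mu,
$$
and let $S_\mu^\pm$ be the set of minimizers. Each statement below is made for a fixed sign, with the convention that $\mu\ge0$ for the sign $+$ and $\mu>0$ for the sign $-$.

If $v\neq0$ and $t>0$ is small, then $tv\in K_\mu^+$ and $\Psi_\mu(tv)<0$. If $F(v)>0$ and $t$ is large, then $tv\in K_\mu^-$. Hence $m_\mu^+<0$ and $m_\mu^-<\infty$. Note also that $v\in S_\mu^\pm$ implies $|v|\in S_\mu^\pm$.

\begin{prop}\label{compact}
Let $\mu_n\to\mu$ and $v_n\in K_{\mu_n}^\pm$, with $\limsup\Psi_{\mu_n}(v_n)\le m_\mu^\pm$. Then, along a subsequence, $v_n\rightharpoonup v\in S_\mu^\pm$, $B(v_n)\to B(v)$ and $F(v_n)\to F(v)$. In particular, $S_\mu^\pm$ is never empty.
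\end{prop}

\begin{proof}
Since $\mu_nF(v_n)\ge A(v_n)-B(v_n)$, we have
$$
\Psi_{\mu_n}(v_n)\ge\tfrac{\gamma-p}{\gamma}\|v_n\|^p-C\|v_n\|^q .
$$
So $(v_n)$ is bounded, and we may assume that $v_n\rightharpoonup v$. By Rellich's theorem $B(v_n)\to B(v)$ and $F(v_n)\to F(v)$, while $A(v)\le\liminf A(v_n)$. Therefore $G_\mu(v)\le0$, $\pm H_\mu(v)\ge0$ and $\Psi_\mu(v)\le m_\mu^\pm$.

It remains to check that $v\ne0$. For the sign $+$ this follows from $\Psi_\mu(v)<0$. For the sign $-$ we have $B(v_n)\le\kappa\mu_nF(v_n)$, whence
$$
\|v_n\|^p\le(1+\kappa)\mu_nF(v_n)\le C\|v_n\|^\gamma .
$$
Thus $\|v_n\|\ge c$, and then $\mu F(v)>0$. For the last assertion, take $\mu_n=\mu$ and a minimizing sequence.
\end{proof}

To get positivity we use two classical facts. First, a weak solution $v\in X$ of $-\Delta_pv=g$ with $|g|\le C(1+|v|^{\gamma-1})$ is continuous in $\Omega$ (Serrin \cite{Se}; Morrey's embedding if $p>N$). Second, a continuous weak solution $v\ge0$ of $-\Delta_pv+Cv^{p-1}\ge0$ in a ball is either positive or identically zero there (by the weak Harnack inequality of Trudinger \cite{Tr}).

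\begin{prop}\label{lagrange}
If $v\in S_\mu^\pm$ and $H_\mu(v)\ne0$, then $G_\mu(v)=0$ and $E_\mu'(v)=0$. If in addition $v\ge0$, then $v>0$ in $\Omega$.
\end{prop}

\begin{proof}
The condition $\pm H_\mu>0$ is open, so $v$ is a local minimizer of $\Psi_\mu$ on $\{G_\mu\le0\}$. By \eqref{id}, $\Psi_\mu'(v)\neq0$, and this forces $G_\mu(v)=0$. Then $G_\mu'(v)v=H_\mu(v)\ne0$, and Lagrange's rule gives $\Psi_\mu'(v)+\sigma G_\mu'(v)=0$ for some $\sigma\in\mathbb R$. Testing with $v$ yields $(\sigma-1)H_\mu(v)=0$. Hence $\sigma=1$, which means that $pE_\mu'(v)=0$.

Suppose that $v\ge0$. By the first fact $v$ is continuous, so that locally $-\Delta_pv\ge\mu fv^{\gamma-1}\ge-Cv^{p-1}$. By the second, the zero set of $v$ is open. It is also closed in the connected set $\Omega$, and $v\ne0$, so it is empty.
\end{proof}

\section{Existence of solutions in $(0,\lambda^*]$}

By Propositions \ref{compact} and \ref{lagrange}, existence in this range comes down to the next lemma.

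\begin{lem}\label{key}
If $\mu\le\mu^*$, then $H_\mu(v)\ne0$ for every $v\in S_\mu^\pm$.
\end{lem}

We prove it after two propositions. The first is the only place where the formula for $\lambda^*$ is needed.

\begin{prop}\label{singular}
Let $\mu\le\mu^*$ and $v\ne0$. If $G_\mu(v)\le0$ and $H_\mu(v)=0$, then $G_\mu(v)=0$ and $G_\mu'(v)=0$.
\end{prop}

\begin{proof}
Set $T=B(v)+\mu F(v)$, so that $A(v)\le T$. From $H_\mu(v)=0$ we get $B(v)=\frac{\kappa}{1+\kappa}T$ and $\mu F(v)=\frac{1}{1+\kappa}T>0$. By \eqref{mustar},
$$
\mu^*\le R(v)=\mu\,\bigl(A(v)/T\bigr)^{1+\kappa}\le\mu\le\mu^* .
$$
Hence $A(v)=T$, that is $G_\mu(v)=0$, and $v$ minimizes $R$ on the open set $\{F>0\}$. Consequently
\[
0=(\log R)'(v)=(1+\kappa)\frac{A'(v)}{A(v)}-\kappa\frac{B'(v)}{B(v)}-\frac{F'(v)}{F(v)}=\frac{1+\kappa}{T}\,G_\mu'(v).\qedhere
\]
\end{proof}

\begin{prop}\label{descent}
Let $\mu\ge0$ and $0\le v\in X\setminus\{0\}$. There is $\varphi\in X$ such that $\Psi_\mu'(v)\varphi<0$ and the function $g(a,b)=G_\mu(v+av+b\varphi)$ is smooth near $(0,0)\in\mathbb R^2$.
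\end{prop}

\begin{proof}
Choose $\delta>0$ with $(\gamma-p)\mu\|f\|_\infty\delta^{\gamma-q}<p-q$, and let $\varphi=h(v)$, where $h(t)=t\max\{\delta-t,0\}^2$. The set $\{0<v<\delta\}$ has positive measure. Otherwise $\min\{v,\delta\}\in X$ would have zero gradient, and $v$ would vanish. Therefore
$$
\Psi_\mu'(v)\varphi=\int_{\{0<v<\delta\}}\bigl[(\gamma-p)\mu fv^{\gamma-q}-(p-q)\bigr]v^{q-1}\varphi<0 .
$$
Moreover $\varphi=\rho v$ and $\nabla\varphi=\eta\nabla v$, where $\rho=\max\{\delta-v,0\}^2$ and $\eta=h'(v)$ are bounded. So, for small $a$ and $b$,
$$
g(a,b)=\int(1+a+b\eta)^p|\nabla v|^p-\int(1+a+b\rho)^qv^q-\mu\int f\,(1+a+b\rho)^\gamma v^\gamma .
$$
The expressions in parentheses are uniformly close to $1$, so we may differentiate under the integral sign any number of times.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Suppose that $v\in S_\mu^\pm$ and $H_\mu(v)=0$. We may assume that $v\ge0$. Take $\varphi$ and $g$ from Proposition \ref{descent}. By Proposition \ref{singular}, $g$ and $\nabla g$ vanish at the origin. The relations $A(v)=B(v)+\mu F(v)$ and $(\gamma-p)\mu F(v)=(p-q)B(v)$ give
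\begin{align*}
g_{aa}(0,0)&=p(p-1)A(v)-q(q-1)B(v)-\gamma(\gamma-1)\mu F(v)=-\beta,\\
H_\mu'(v)v&=q(p-q)B(v)-\gamma(\gamma-p)\mu F(v)=-\beta,
\end{align*}
where $\beta=(\gamma-q)(p-q)B(v)>0$. Also $\Psi_\mu'(v)v=0$ by \eqref{id}. Put $\psi=\varphi\mp Mv$. If $M$ is large enough, then
\begin{align*}
\frac{d^2}{ds^2}\Big|_{s=0}G_\mu(v+s\psi)&=-\beta M^2\mp2Mg_{ab}(0,0)+g_{bb}(0,0)<0,\\
\pm H_\mu'(v)\psi&=\beta M\pm H_\mu'(v)\varphi>0,\\
\Psi_\mu'(v)\psi&=\Psi_\mu'(v)\varphi<0 .
\end{align*}
For small $s>0$, the first two lines show that $v+s\psi\in K_\mu^\pm$. The third shows that $\Psi_\mu(v+s\psi)<m_\mu^\pm$, a contradiction.
\end{proof}

\section{Existence of solutions for $\lambda>\lambda^*$}

The conclusion of Lemma \ref{key} persists slightly past $\mu^*$.

\begin{lem}\label{beyond}
There is $\bar\mu>\mu^*$ such that $H_\mu(v)\ne0$ whenever $\mu<\bar\mu$ and $v\in S_\mu^\pm$.
\end{lem}

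This follows from a stability property of the minimizers, which we use again in Section 5.

\begin{prop}\label{stable}
Let $\mu_n\to\mu$, where $\mu\le\mu^*$, and let $v_n\in S_{\mu_n}^\pm$. Then, along a subsequence, $H_{\mu_n}(v_n)\ne0$ and $v_n$ converges in $X$ to an element of $S_\mu^\pm$.
\end{prop}

\begin{proof}
Fix $w\in S_\mu^\pm$. By Lemma \ref{key}, Proposition \ref{lagrange} and \eqref{id}, we have $G_\mu(w)=0$ and $\pm G_\mu'(w)w=\pm H_\mu(w)>0$. So for each small $s>0$ the function $w_s=(1\mp s)w$ satisfies $G_\mu(w_s)<0<\pm H_\mu(w_s)$. These inequalities are strict, hence $w_s\in K_{\mu_n}^\pm$ for large $n$, and $\limsup\Psi_{\mu_n}(v_n)\le\Psi_\mu(w_s)$. Letting $s\to0$ we obtain $\limsup\Psi_{\mu_n}(v_n)\le m_\mu^\pm$.

By Proposition \ref{compact}, along a subsequence $v_n\rightharpoonup v\in S_\mu^\pm$ and $H_{\mu_n}(v_n)\to H_\mu(v)$. This limit is nonzero by Lemma \ref{key}. Proposition \ref{lagrange} therefore applies to $v$, and to $v_n$ for large $n$, and gives
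$$
\|v_n\|^p=B(v_n)+\mu_nF(v_n)\longrightarrow B(v)+\mu F(v)=\|v\|^p .
$$
Since $X$ is uniformly convex, $v_n\to v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{beyond}]
Otherwise, in view of Lemma \ref{key}, for one of the two signs there are $\mu_n\downarrow\mu^*$ and $v_n\in S_{\mu_n}^\pm$ with $H_{\mu_n}(v_n)=0$ for all $n$. This contradicts Proposition \ref{stable}.
\end{proof}

\section{Behavior near $\lambda=0$}

\begin{lem}\label{zero}
If $\mu_n\to0$ and $0\le v_n\in S_{\mu_n}^+$, then $v_n\to z$ in $X$.
\end{lem}

\begin{proof}
By Proposition \ref{stable} with $\mu=0$, every subsequence has a further subsequence converging to some $0\le v\in S_0^+$. Since $H_0(v)=(p-q)B(v)>0$, Proposition \ref{lagrange} shows that $v$ is a positive solution of $-\Delta_pv=v^{q-1}$. Hence $v=z$.
\end{proof}

\section{Proof of Theorem \ref{THM}}

Take $\bar\mu$ from Lemma \ref{beyond} and define $\varepsilon>0$ by $(\lambda^*+\varepsilon)^\kappa=\bar\mu$. Given $0<\lambda<\lambda^*+\varepsilon$, put $\mu=\lambda^\kappa$ and use Proposition \ref{compact} to choose $0\le v_\mu^\pm\in S_\mu^\pm$. By Lemma \ref{beyond} and Proposition \ref{lagrange}, these are positive critical points of $E_\mu$. By \eqref{id},
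$$
\pm D_{vv}E_\mu(v_\mu^\pm)(v_\mu^\pm,v_\mu^\pm)=\pm H_\mu(v_\mu^\pm)>0 .
$$
It follows from \eqref{scale} that
$$
u_\lambda=\lambda^{\frac1{p-q}}v_\mu^+\qquad\text{and}\qquad w_\lambda=\lambda^{\frac1{p-q}}v_\mu^-
$$
are positive solutions of \eqref{P} satisfying (i). In particular they are distinct. Assertion (ii) is Lemma \ref{zero}. \qed

\begin{rem}
After rescaling, $\mathcal N_\lambda^\pm\cup\mathcal N_\lambda^0$ is the part of $K_\mu^\pm$ where $G_\mu=0$, and there $\Psi_\mu=pE_\mu$. So for every $\lambda<\lambda^*+\varepsilon$, the solutions $u_\lambda$ and $w_\lambda$ minimize $\Phi_\lambda$ on the whole of $\mathcal N_\lambda^+\cup\mathcal N_\lambda^0$ and $\mathcal N_\lambda^-\cup\mathcal N_\lambda^0$, respectively. For $\lambda>\lambda^*$, the solutions in \cite{SM} are obtained as local minimizers.
\end{rem}

\end{document}
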